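# Diverse minimum s–t cuts by a plain search tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehaleesan, Drange, Fomin, Golovach and Morelle showed that $k$ minimum $s$–$t$ cuts at pairwise distance at least $d$ can be found in time $(kd)^{O(k^8d^8)}n^{O(1)}$. Their proof uses a structure theory of minimum cuts, color coding and flow augmentation. We give a short proof whose only external ingredient is that one minimum cut can be computed in polynomial time. Our algorithm is deterministic, allows arbitrary capacities and multiplicities, and runs in time $(2d)^{O(k^2d)}n^{O(1)}$. The same proof works for every set family over which linear functions can be optimized.

## 1. Introduction

Let $G=(V,E)$ be a directed graph on $n$ vertices with distinct terminals $s,t$, capacities $c:E\to\mathbb Z_{\ge1}$ and multiplicities $\ell:E\to\mathbb Z_{\ge1}$. Functions on $E$ are extended additively to subsets. A *cut* is the set of edges leaving some $S\subseteq V$ with $s\in S$ and $t\notin S$. We write $\mathcal M(c)$ for the family of cuts of minimum capacity.

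For $X,Y\subseteq E$ put
$$\delta(X,Y)=\ell(X\triangle Y).$$
We call $X$ and $Y$ *far* if $\delta(X,Y)\ge d$. Since $\ell\ge1$, sets that differ in at least $d$ edges are far. We say that $X$ and $Y$ *agree on* $T$ if $X\cap T=Y\cap T$.

The problem **Diverse Min $s$–$t$ Cuts** asks, given such a network and positive integers $k$ and $d$, whether there are $k$ pairwise far minimum cuts.

**Theorem 1.** *Diverse Min $s$–$t$ Cuts can be solved deterministically in time $(2d)^{O(k^2d)}\,n^{O(1)}$, with at most $(4d)^{kd}$ minimum-cut computations. On a yes-instance the algorithm outputs the $k$ cuts.*

Here time counts arithmetic operations. All numbers have polynomial length, so in the bit model $n^{O(1)}$ becomes a polynomial in the input length.

### Previous results

De Berg, López Martínez and Spieksma [3] introduced the problem and showed that it is NP-hard already for $k=3$. Dehaleesan, Drange, Fomin, Golovach and Morelle [4] proved that it is fixed-parameter tractable in $k+d$, with running time $(kd)^{O(k^8d^8)}n^{O(1)}$. To our knowledge this is the best previous bound and the only previous proof. That proof has two halves.

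1. Edge contractions and a topological ordering of an auxiliary graph either solve the instance or reduce it to one whose minimum cuts have at most $(kd)^2$ edges.
2. The reduced instance is solved by color coding, Menger's theorem and the directed flow-augmentation theorem of Kim, Kratsch, Pilipczuk and Wahlström [10].

There are also general frameworks for diverse solutions. Kumabe [11] gives a randomized algorithm with parameter $k+d$ for unweighted Hamming distance. Besides an optimization oracle, it needs an oracle for solutions at an *exact* distance from a given one. Ashok et al. [1] and Baste, Robin and Voge [2] give branching algorithms whose parameter includes the size of a solution. The size of a minimum cut is not bounded in terms of $k$ and $d$, so these could at best replace the second half of [4].

### What is new

Theorem 1 implies the main theorem of [4] in full, with a better running time, and its proof uses neither half of that argument. We never modify the graph or bound the size of a cut. The new ingredient is Lemma 2. From any solution and a solution farthest from it, the lemma provides at most $2d$ edges on which it suffices to branch, however large the solutions are.

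Several supporting ideas are borrowed. Computing a short list and exchanging the solutions into it one at a time is Kumabe's approach [11]. Our list is a variant of his max-distance sparsifier, in the tradition of representative families [12]. Farthest solutions were used for diverse pairs of matchings in [7]. Branching on a few of the positions where two strings differ is familiar from Closest String [9]. Lemma 4 is folklore, and a special case appears in [4].

## 2. The algorithm

We build a search tree. Each node carries a nonempty family $\mathcal F$ of minimum cuts, and the root, at depth $0$, carries $\mathcal M(c)$. The families are stored implicitly, as explained in Section 4. At a node with family $\mathcal F$, do the following.

> 1. Pick any $A\in\mathcal F$. Pick $B\in\mathcal F$ maximizing $\delta(A,B)$. Add $A$ and $B$ to a global list $\mathcal L$.
> 2. Let $D$ consist of any $2d$ edges of $A\triangle B$, or of all of them if there are fewer.
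> 3. If the depth of the node is less than $(k-1)d$, create two children for each $e\in D$, with families $\{X\in\mathcal F: e\in X\}$ and $\{X\in\mathcal F: e\notin X\}$.

Both families in step 3 are nonempty, because one contains $A$ and the other contains $B$.

When the tree is complete, test all $k$-tuples from $\mathcal L$. Output a pairwise far tuple if there is one, and otherwise answer "no".

## 3. Correctness

**Lemma 2.** *Let $\mathcal F,A,B,D$ belong to a node, and let $C\in\mathcal F$. There is $R\in\{A,B\}$ such that every $Z\subseteq E$ that is far from $C$ and agrees with $C$ on $D$ is also far from $R$.*

*Proof.* Suppose that $|D|=2d$. On each edge of $D$, one of $A,B$ differs from $C$. So some $R\in\{A,B\}$ differs from $C$ on at least $d$ edges of $D$. It differs from every such $Z$ on the same edges, and is therefore far from $Z$.

Otherwise $D=A\triangle B$, and we take $R=B$. For any such $Z$, the sets $A\triangle B$ and $C\triangle Z$ are disjoint. Their union therefore equals $A\triangle B\triangle C\triangle Z$, which is contained in $(A\triangle C)\cup(B\triangle Z)$. Hence
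$$\delta(A,B)+\delta(C,Z)\le\delta(A,C)+\delta(B,Z).$$
The choice of $B$ gives $\delta(A,C)\le\delta(A,B)$, so $\delta(B,Z)\ge\delta(C,Z)\ge d$. ∎

**Lemma 3.** *If a minimum cut $C$ is far from each of $Z_1,\dots,Z_{k-1}\subseteq E$, then so is some member of $\mathcal L$.*

*Proof.* We walk down from the root through nodes whose family contains $C$. Let $T$ be the set of edges branched on so far. The current family $\mathcal F$ consists of the minimum cuts that agree with $C$ on $T$. Call an index $j$ *settled* if
$$|T\cap(C\triangle Z_j)|\ge d.$$
If $j$ is settled, then every member of $\mathcal F$ is far from $Z_j$.

Suppose that the current set $D$ contains an edge $e\in C\triangle Z_j$ for some unsettled $j$. Then we move to the child for $e$ that contains $C$, and charge the step to $j$. Since $A$ and $B$ agree on $T$, we have $e\notin T$, so the step increases $|T\cap(C\triangle Z_j)|$. Thus each index is charged at most $d$ times, and an unsettled index has been charged fewer than $d$ times. In particular, while some index is unsettled the depth is less than $(k-1)d$, so the required child exists.

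The walk therefore ends at a node where $Z_j$ agrees with $C$ on $D$ for every unsettled $j$. Lemma 2 gives $R\in\{A,B\}\subseteq\mathcal L$ that is far from all these $Z_j$. As $R\in\mathcal F$, it is also far from $Z_j$ for every settled $j$. ∎

Now let $C_1,\dots,C_k$ be pairwise far minimum cuts. For $i=1,\dots,k$ in turn, use Lemma 3 to replace $C_i$ by a member of $\mathcal L$ that is far from the other $k-1$ current cuts. The tuple stays pairwise far and ends up in $\mathcal L^k$, so the algorithm finds a solution. Conversely, $\mathcal L$ contains only minimum cuts, so every tuple that the algorithm outputs is a solution.

## 4. Implementation and running time

We use one classical fact: for positive integer capacities, a minimum cut can be computed with $n^{O(1)}$ arithmetic operations on numbers of polynomial length [5].

**Lemma 4 (tie-breaking).** *Let $u,w:E\to\mathbb Z$ and $N=1+\sum_{e\in E}|w(e)|$. Then $\mathcal M(Nu-w)$ consists exactly of those members of $\mathcal M(u)$ that maximize $w$ over $\mathcal M(u)$. If $u$ is positive, then so is $Nu-w$.*

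*Proof.* The $w$-values of two cuts differ by less than $N$. Their $Nu$-values are equal or differ by at least $N$. So minimizing $Nu-w$ means first minimizing $u$ and then maximizing $w$. If $u(e)\ge1$, then $Nu(e)\ge N>w(e)$. ∎

Each node stores a positive integer capacity function $u$ with $\mathcal F=\mathcal M(u)$. At the root, $u=c$.

* **Finding $A$.** Compute a minimum cut for $u$.
* **Finding $B$.** Let $w=-\ell$ on $A$ and $w=\ell$ on $E\setminus A$. Then $\delta(A,X)=\ell(A)+w(X)$ for all $X\subseteq E$. By Lemma 4, any minimum cut for $Nu-w$ serves as $B$.
* **Creating children.** Let $\mathbf 1_e$ be the indicator function of $e\in D$. Some member of $\mathcal F$ contains $e$ and some member avoids it. By Lemma 4 with $w=\pm\mathbf 1_e$, the two children for $e$ have families $\mathcal M(2u-\mathbf 1_e)$ and $\mathcal M(2u+\mathbf 1_e)$.

Passing to a child adds at most one bit to each capacity. No root-to-leaf path branches on the same edge twice, so the depth is also at most $|E|$. Hence all numbers have length polynomial in the input length.

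Each node has at most $4d$ children, so the tree has at most $2(4d)^{(k-1)d}$ nodes. Each node makes two minimum-cut computations and lists two cuts. Both the number of these computations and $|\mathcal L|$ are therefore at most
$$4(4d)^{(k-1)d}\le(4d)^{kd}.$$
The final step tests at most $(4d)^{k^2d}$ tuples, each in time $k^2n^{O(1)}$. The total time is $(2d)^{O(k^2d)}n^{O(1)}$. This completes the proof of Theorem 1. ∎

## 5. Beyond cuts

The proof used nothing about cuts except the ability to minimize a linear function over them.

**Theorem 5.** *Let $\mathcal S$ be a nonempty family of subsets of a finite set $E$, given by an oracle that, for any $u:E\to\mathbb Z$, returns a member of $\mathcal S$ minimizing $u$. Given $c:E\to\mathbb Z$, $\ell:E\to\mathbb Z_{\ge1}$ and positive integers $k,d$, one can deterministically find $k$ pairwise far members of $\mathcal S$ of minimum $c$-value, or decide that none exist. This takes at most $(4d)^{kd}$ oracle calls, and further time $(2d)^{O(k^2d)}$ times a polynomial in the input length.*

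*Proof.* In Sections 2–4, read "member of $\mathcal S$" for "cut", and replace each minimum-cut computation by an oracle call. Positivity of the capacities was needed only to call the minimum-cut algorithm. ∎

Taking $c=0$ gives diverse members of $\mathcal S$ itself. Polynomial-time oracles exist, for example, for the perfect matchings of a graph and for the common bases of two matroids given by independence oracles [13, Chapters 26 and 41]. Both diverse problems therefore have deterministic fixed-parameter algorithms in $k+d$, even with costs and weighted distances. The earlier algorithms for $k$ diverse perfect matchings in [6, 8, 11] are randomized, although that of [6] has the better parameter dependence $2^{O(k^2d)}$.
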